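\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Tolerant Testing of Local Properties of Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to estimate the distance of a length-$n$ sequence from a \emph{$k$-local} property, that is, a property defined by forbidden consecutive patterns of length $k$ over an arbitrary alphabet. Monotonicity, the Lipschitz condition and convexity are examples.

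Every local property is testable with $O(\log n)$ queries [Ben-Eliezer, 2019]. Tolerant testing is much less understood. Even for monotonicity, the polylogarithmic algorithm of Saks and Seshadhri [2017] does not meet the $\Omega(\log n)$ lower bound.

We find the exact threshold for tolerant testing of local properties. If $\eps_2>(k-1)\eps_1$, then for every $k$-local property, $O(\log n)$ queries distinguish distance at most $\eps_1$ from distance at least $\eps_2$. If $\eps_2<(k-1)\eps_1$, then some $k$-local property requires $\Omega(n)$ queries. A non-adaptive version of our tester matches a lower bound of Newman and Varma [2021]. We also estimate the distance to convexity within any constant additive error using polylogarithmically many queries, and reduce the dependence on the width in Newman's tester for branching programs [2002] from exponential to quasi-polynomial. The proofs have a loose parallel in the combination of separators and monotonicity that Ben-Eliezer, Mitrovi\'c and Srivastava [2024] introduced for counting permutation patterns.
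\end{abstract}

\section{Introduction}
Many conditions on a data sequence can be checked by sliding a short window along it. Real data seldom satisfy such a condition exactly, and one would like to learn how many entries are at fault without reading them all.

Formally, a nonempty property $\cP\subseteq\Sigma^n$ is \emph{$k$-local} if there is a set $\mathcal F\subseteq\Sigma^k$ such that $x\in\cP$ exactly when no $k$ consecutive entries of $x$ form a word of $\mathcal F$. The alphabet $\Sigma$ may depend on $n$ or be infinite. Let $\dist(x,\cP)$ be the least fraction of entries of $x$ that must be changed to obtain a member of $\cP$. An \emph{$(\eps_1,\eps_2)$-tolerant tester} \cite{PRR06} queries entries of $x$ and, with probability at least $2/3$, distinguishes $\dist(x,\cP)\le\eps_1$ from $\dist(x,\cP)\ge\eps_2$. It is \emph{non-adaptive} if its queries do not depend on earlier answers.

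Small values of $k$ already cover several central properties:
\begin{itemize}
\item Monotonicity is $2$-local. Estimating the distance to it is the same as estimating the length of the longest increasing subsequence (LIS). It remains $2$-local when the entries are vectors, or elements of any partial order.
\item The Lipschitz condition $|x_{i+1}-x_i|\le1$ is $2$-local. So is being a walk in a given directed graph, such as a valid trace of a transition system.
\item Convexity, $x_{i-1}+x_{i+1}\ge2x_i$, is $3$-local.
\end{itemize}

\paragraph{Standard testing: one bound for all local properties.}
When $\eps_1=0$, monotonicity is testable with $O(\log n)$ queries \cite{EKKRV00}, and this is optimal for small constant $\eps_2$ \cite{Fis04}. Ben-Eliezer \cite{Ben19} extended the upper bound to every local property, with a non-adaptive tester. Much earlier, Newman \cite{New02} showed that languages of oblivious read-once branching programs of width $w$ are testable with $(2^w/\eps_2)^{O(w)}$ queries. These include the local properties over small alphabets.

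\paragraph{Tolerant testing: algorithms and lower bounds.}
The distance to monotonicity was first approximated within a factor of $2+o(1)$ \cite{PRR06,ACCL07}. Saks and Seshadhri \cite{SS17}, in the work closest to ours, achieved any additive error $\delta$ in time $(1/\delta)^{O(1/\delta)}\log^{O(1)}n$. Their algorithm is adaptive and uses the total order on the values. Newman and Varma \cite{NV21} proved that non-adaptive algorithms need $(\log n)^{\Omega(\log(1/\delta))}$ queries, and gave a non-adaptive algorithm whose cost is near-linear in the number of distinct values. Short increasing subsequences are treated, with larger approximation factors, in \cite{RSSS19,ANSS22}. For convexity, Fattal and Ron \cite{FR} obtained a constant-factor approximation. We know of no earlier result that gives arbitrarily small additive error for convexity, or for all $2$-local properties.

\subsection{Our Results}
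These results leave the following question.
\begin{center}
\emph{How much tolerance can be guaranteed for all local properties, and at what cost?}
\end{center}
Our main theorem shows that the cost jumps from logarithmic to linear at the ratio $k-1$. Below, $Q(\delta)$ stands for $2^{O(\log^2(2/\delta))}$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$. Let $0<\eps_1<\eps_2<1$ and $\delta=\eps_2-(k-1)\eps_1$.
\begin{enumerate}[(a)]
\item If $\delta>0$, every $k$-local property has an $(\eps_1,\eps_2)$-tolerant tester making $Q(\delta)\log n$ queries, and a non-adaptive one making $(\delta^{-1}\log n)^{O(\log(2/\delta))}$ queries.
\item If $\delta<0$, then for all large $n$ there is a $k$-local property for which every $(\eps_1,\eps_2)$-tolerant tester makes $\Omega(n)$ queries.
\end{enumerate}
\end{theorem}

In particular, the distance to any $2$-local property can be estimated within any constant additive error using $O(\log n)$ queries. For $k=2$ and small constant $\delta$, both bounds in (a) are optimal, already for monotonicity. The adaptive complexity is $\Theta(\log n)$ by \cite{Fis04}, and the non-adaptive complexity is $(\log n)^{\Theta(\log(1/\delta))}$ by \cite{NV21}. Part (a) is special to sequences: for arrays of dimension two or more, any constant tolerance can force reading a constant fraction of the input (Proposition~\ref{prop:dim}).

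Part (b) does not prevent particular $3$-local properties from being fully tolerant.

\begin{theorem}\label{thm:convex}
For $\delta\in(0,1/2]$, the distance of $x\in\mathbb R^n$ from convexity can be estimated within $\pm\delta$, with probability $2/3$, using $(\delta^{-1}\log n)^{O(\log(1/\delta))}$ non-adaptive queries.
\end{theorem}

A (nondeterministic, oblivious, read-once) \emph{branching program of width $w$} has layers $V_0,\dots,V_n$ of at most $w$ vertices each. Edges join consecutive layers and are labelled by nonempty sets of symbols. It accepts $x$ if some path from $V_0$ to $V_n$ has $x_i$ in the label of its $i$-th edge for all $i$.

\begin{theorem}\label{thm:bp}
For $\delta\in(0,1/2]$, the distance to the nonempty language of a given width-$w$ branching program can be estimated within $\pm\delta$, with probability $2/3$, using $(w/\delta)^{O(\log(w/\delta))}$ non-adaptive queries.
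\end{theorem}

Thus $n^{o(1)}$ queries suffice up to width $2^{o(\sqrt{\log n})}$. The non-tolerant bound of \cite{New02} is sublinear only up to width $O(\sqrt{\log n})$.

All three upper bounds follow from one statement. A \emph{run} of a set $S\subseteq[n]$ is a subset of consecutive elements of $S$.

\begin{definition}[Chain system]
A \emph{chain system of order $r$} is a nonempty family of subsets of $[n]$, called \emph{chains}, such that every subset of a chain is a chain, and a set is a chain whenever all its runs of size at most $r+1$ are.
\end{definition}

This is essentially the notion of a transitive coloring from Ramsey theory \cite{EM13}. An algorithm may \emph{probe} elements, and it learns which sets of probed elements are chains. There is also a set $Y\subseteq[n]$ of \emph{marked} elements, like the genuine elements of \cite{ANSS22}. A \emph{mark query} reveals whether an element is in $Y$. Let $\opt$ be the largest size of a chain contained in $Y$.

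\begin{theorem}[Estimating the longest chain]\label{thm:chain}
Fix $r\ge1$. For $\delta\in(0,1/2]$, one can estimate $\opt$ within $\pm\delta n$, with probability $2/3$,
\begin{enumerate}[(i)]
\item using $(\delta^{-1}\log n)^{O(\log(1/\delta))}$ non-adaptive probes and mark queries;
\item if $r=1$, using $Q(\delta)\log n$ adaptive probes and $Q(\delta)$ mark queries, at locations that do not depend on $Y$.
\end{enumerate}
\end{theorem}

\subsection{Our Techniques}
Our approach loosely resembles the method of Ben-Eliezer, Mitrovi\'c and Srivastava \cite{BMS24} for approximately counting permutation patterns. They place \emph{separators} that confine the parts of a pattern to independent regions. The relevant counts then become \emph{monotone}. A monotone quantity changes by a fixed factor only logarithmically many times, so it can be summarized by few values \cite{Bir87,Har06}. We use analogues of these two ideas, though none of the lemmas of \cite{BMS24}.

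\subsubsection{Separators and a Birg\'e argument across scales (Section~\ref{sec:gate})}
Fixing $r$ consecutive elements of a chain makes the parts on their two sides independent. We therefore cut $[n]$ into blocks, choose a separator near each end of each block, and recurse. The portion of a given chain between two separators is monotone in their positions, so a small sample offers enough candidates (compare \cite{RSSS19}). But this recursion has many levels, with a maximization at each.

The main step is a monotonicity argument over the sequence of \emph{scales}. Consider the elements of a window that are compatible with the optimal chain outside that window. When the window is subdivided, this set can only shrink. If it barely shrinks, random elements make good separators, and we call these the \emph{default}. It can shrink by a constant factor only $O(\log(1/\delta))$ times before it is negligible. So a budget of $O(\log(1/\delta))$ non-default choices along each branch suffices.

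\subsubsection{Evaluating a recurrence with a small budget (Section~\ref{sec:eval})}
We still do not know where the budget should be spent. We maintain an upper bound on the value of every subproblem, and show that sampling a few paths of default choices reduces its error by a constant factor. Hence $O(\log(1/\delta))$ nested rounds suffice, which gives the optimal non-adaptive exponent. Recursive boosting of an estimate comes from \cite{SS17}. Iterated improvement of upper bounds and nested sampling are known in optimal stopping \cite{CG07,CG18}. The point here is an update that converges geometrically.

\subsubsection{Skipping scales with random pivots (Section~\ref{sec:adaptive})}
For $r=1$, an adaptive algorithm can keep splitting at random pivots until it sees a conflict. This follows the binary search of \cite{EKKRV00} and the splitters of \cite{SS17}. We amortize the errors over all scales, so that $\poly(1/\delta)$ probes per scale suffice and only $\poly(1/\delta)$ levels of maximization remain.

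\subsection{Discussion}
\paragraph{The dependence on the error.}
Our bounds are tight in $n$ in the sense explained above, but we do not know whether they are tight in $\delta$.
\begin{question}
Can $Q(\delta)$ be replaced by $\poly(1/\delta)$ in Theorem~\ref{thm:chain}?
\end{question}
A positive answer would make Theorem~\ref{thm:bp} polynomial in the width.

\paragraph{Remaining cases.}
We do not treat the boundary $\eps_2=(k-1)\eps_1$, and we do not know whether $O(\log n)$ adaptive probes suffice for $r\ge2$. The alphabet in Theorem~\ref{thm:main}(b) has size $2^{O(n\log n)}$. It cannot be very small: a $k$-local property has a branching program of width $|\Sigma|^{k-1}$, so a linear lower bound needs $|\Sigma|\ge2^{\Omega(\sqrt{\log n})}$.

\section{Preliminaries}
In proving Theorem~\ref{thm:chain} we assume that $\delta$ is below a small constant and aim for error $O(\delta n)$; rescaling $\delta$ then gives the claim. Constants may depend on $r$. Let $\tau=\lceil\log_2n\rceil$ for part (i) and $\tau=\lceil\delta^{-6}\rceil$ for part (ii). Let $M$ be the least power of two that is at least $(\tau/\delta)^4$, and put
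\[
\lambda=1+\frac1{48r},\qquad b_0=\lceil49r\ln(1/\delta)\rceil,\qquad\text{so that }\lambda^{-b_0}\le\delta .
\]
We write $X<X'$ if every element of $X$ is smaller than every element of $X'$, and $z^+=\max(z,0)$.

\subsection{Separators and boxes}
\begin{lemma}[Insertion]\label{lem:insert}
Let $Z$ be a chain, and let $X<X'$ be $r$-element sets such that $X\cup X'$ is a run of $Z$. If $X<S<X'$ and $X\cup S\cup X'$ is a chain, then $Z\cup S$ is a chain.
\end{lemma}
\begin{proof}
A run of $Z\cup S$ of size at most $r+1$ lies in $X\cup S\cup X'$ if it meets $S$, and in $Z$ otherwise.
\end{proof}

A \emph{box} is a triple $B=(I,X,X')$, where $I\subseteq[n]$ is an interval and the \emph{separators} $X<X'$ are sets whose union is a chain. Its \emph{width} is $|B|=|I|$, and it is \emph{short} if $|B|<M^2$. A \emph{solution} of $B$ is a set $S\subseteq I$ such that $X<S<X'$ and $X\cup S\cup X'$ is a chain. The set $P(B)$ of \emph{points} of $B$ consists of all $p$ for which $\{p\}$ is a solution. The \emph{root box} is $([n],\emptyset,\emptyset)$.

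Boxes $B_1,B_2,\dots$ on disjoint subintervals of $I$ form a \emph{decomposition} of $B$ if every union of solutions, one for each $B_i$, is a solution of $B$. The empty set is always a solution, so the sets $P(B_i)$ are then disjoint subsets of $P(B)$.

\subsection{Cells and a monotone potential}
The following notions are used only in the analysis. Fix a box $B$ on $I$ and a solution $S$ of $B$. For an interval $K\subseteq I$, let $\cell(K)=\emptyset$ if $|S\cap K|<r$, and otherwise let
\[
\cell(K)=\{p\in K:(S\setminus K)\cup\{p\}\text{ is a solution of }B\}.
\]
Cells are monotone: $K\subseteq J$ implies $\cell(K)\subseteq\cell(J)\subseteq P(B)$. Put $\mu(K)=\sqrt{|K|\,|\cell(K)|}\le|K|$. By Cauchy--Schwarz,
\begin{equation}\label{eq:super}
\textstyle\sum_i\mu(K_i)\le\mu(J)\qquad\text{for disjoint intervals }K_i\subseteq J .
\end{equation}

A \emph{random $u$-grid} in $J$ consists of the length-$u$ intervals inside $J$ whose left ends lie in a uniformly random residue class modulo $u$. The expected sum of $\mu$ over this grid is
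\[
H_u(J)=\frac1u\sum_{K\subseteq J,\ |K|=u}\mu(K)\ \le\ \mu(J).
\]
Let $w(B)$ be the least number in $\{1,2,4,\dots\}$ that is at least $|B|/M$. If $B$ is not short, then $M\le w(B)<2|B|/M$. Our potential is
\[
\Psi(B,S)=2\sqrt{|B|\,|P(B)|}+H_{w(B)}(I).
\]
Since $S\subseteq P(B)$,
\begin{equation}\label{eq:psi}
|S|\le\Psi(B,S)\le3\sqrt{|B|\,|P(B)|}.
\end{equation}

\begin{lemma}\label{lem:inherit}
Let $B'$ be a box on $I'\subseteq I$, and let $S'$ be a run of $S$ that is a solution of $B'$. Then $H'_u(I')\le H_u(I')+2u$, where $H'$ is defined with respect to $(B',S')$.
\end{lemma}
\begin{proof}
Only intervals $K$ with $|S'\cap K|\ge r$ contribute to $H'_u(I')$. At most $2u$ of them contain the $r$-th smallest or the $r$-th largest element of $S'$, and each contributes at most $1$. For any other such $K$, the $r$ elements of $S$ just before $K$ and the $r$ just after $K$ belong to $S'$. Lemma~\ref{lem:insert}, applied to these two $r$-sets, gives $\cell'(K)\subseteq\cell(K)$.
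\end{proof}

\begin{lemma}\label{lem:mono}
Let boxes $B_i$, none of them short, form a decomposition of $B$. Let $S_i$ be a run of $S$ that is a solution of $B_i$. Then $\sum_i\Psi(B_i,S_i)\le\Psi(B,S)+8|B|/M$.
\end{lemma}
\begin{proof}
Cauchy--Schwarz handles the square-root terms. Let $I_i$ be the interval of $B_i$, and note that $w_i=w(B_i)$ divides $w=w(B)$. Use one random residue modulo $w$ to define a $w$-grid in $I$ and a $w_i$-grid in each $I_i$. Every interval of the latter grids lies inside an interval of the $w$-grid, or among the fewer than $2w$ positions that the $w$-grid misses. By \eqref{eq:super}, $\sum_iH_{w_i}(I_i)\le H_w(I)+2w$. Now apply Lemma~\ref{lem:inherit} and $2w+\sum_i2w_i\le8|B|/M$.
\end{proof}

\section{Few Decisions via Separators and Monotonicity}\label{sec:gate}

\subsection{Cutting a box}
Let $B=(I,X,X')$ be a box that is not short, and put $w=w(B)$ and $u=w/M$. A \emph{cut} of $B$ is generated as follows.
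\begin{enumerate}[(1)]
\item Draw a random $w$-grid in $I$. Its intervals, at most $M$ in number, are the \emph{blocks}. Divide each block into $M$ \emph{columns} of length $u$. The first $2r$ and the last $2r$ columns are its \emph{end columns}.
\item Sample $M^2$ independent uniform positions in each end column. The first one that is a point of $B$, if there is one, is the \emph{pivot} of that column.
\item For a block $J$, let $X_J$ consist of the pivots of columns $2,4,\dots,2r$, and $X'_J$ of the pivots of columns $M-2r+2,\dots,M-2,M$. If these pivots exist and form a chain, $(J,X_J,X'_J)$ is the \emph{default box} of $J$.
\item Draw a uniformly random $M$-element subset of each block $J$. The \emph{alternative boxes} of $J$ are all boxes on $J$ whose separators are $r$-element subsets of this sample.
\end{enumerate}
The distribution of the grid and of the sampled positions depends only on $I$.

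A \emph{selection} picks, for each block, its default box, an alternative box, or nothing. It is \emph{admissible} if the separators of the picked boxes together form a solution of $B$. By repeated use of Lemma~\ref{lem:insert}, an admissible selection is a decomposition of $B$.

\subsection{Alternative boxes are rarely needed}
\begin{lemma}\label{lem:cut}
Fix a solution $S$ of $B$. To each outcome of the cut one can assign an admissible selection $(B_J)$, and runs $S_J$ of $S$ that are solutions of the picked boxes $B_J$, so that
\[
\E\sum_J|S_J|\ge|S|-\frac{12r|B|}M,\qquad
\E\sum_J\lambda^{e_J}\Psi(B_J,S_J)\le\Psi(B,S)+\frac{4|B|}M .
\]
Here $e_J=0$ if $B_J$ is picked as the default, and $e_J=1$ otherwise.
\end{lemma}
\begin{proof}
Write $L=|B|$ and $\hat S=X\cup S\cup X'$. Cells are taken with respect to $(B,S)$. An end column $K$ \emph{succeeds} if it has a pivot and the pivot lies in $\cell(K)$. This implies $|S\cap K|\ge r$. A block is \emph{good} if all its $4r$ end columns succeed, and \emph{bad} otherwise.

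\paragraph{The selection.}
For a good block $J$, pick the default box, and let $S_J$ be the part of $S\cap J$ outside the end columns. For a bad block, use the sample from step (4). Let $S_J$ consist of the elements of $S\cap J$ that have at least $r$ sampled elements of $S\cap J$ strictly on each side. If $S_J=\emptyset$, pick nothing. Otherwise take the first $r$ and the last $r$ sampled elements of $S\cap J$ as separators. In both cases denote the separators by $X_J,X'_J$.

Take any set of good blocks. In each of their even-numbered end columns, replace the elements of $\hat S$ by the pivot. We claim that the result is a chain. The column just before each pivot's column keeps at least $r$ elements of $S$, so a run of size at most $r+1$ contains at most one of the inserted pivots. The run is therefore a subset of $\hat S$, or of $(\hat S\setminus K)\cup\{p\}$ for some $p\in\cell(K)$. This proves the claim.

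Applying the claim to all good blocks and passing to subsets shows that the selection is admissible and that $S_J$ is a solution of $B_J$. Applying it to $J$ alone, or to no block if $J$ is bad, shows that $(\hat S\setminus J)\cup X_J\cup X'_J$ is a chain. Lemma~\ref{lem:insert} then gives $P(B_J)\subseteq\cell(J)$. Since $w(B_J)=u$, Lemma~\ref{lem:inherit} and \eqref{eq:psi} yield, for $\Psi_J=\Psi(B_J,S_J)$,
\begin{equation}\label{eq:child}
\Psi_J\le2\mu(J)+H_u(J)+2u,\qquad \Psi_J\le3\mu(J).
\end{equation}

\paragraph{The loss.}
The blocks miss at most $2w\le4L/M$ positions, and the end columns cover at most $4rL/M$. For the loss in bad blocks, scan $S\cap J$ from one side until $r$ sampled elements have been seen. Given the past, each scanned element is sampled with probability at least $(M-r)/w\ge M/(2w)$. So at most $2rw/M$ elements are scanned in expectation. Summing over both sides of all blocks gives $4rL/M$. The first inequality follows.

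\paragraph{The number of bad blocks.}
Put $a=\sqrt{|P(B)|/L+M^{-2}}$ and $A=aL$, and abbreviate $H_w=H_w(I)$ and $H_u=H_u(I)$. Both are at most $A$. For an interval $K\subseteq I$ of length $u$, let $N_K=|P(B)\cap K|$. Since $1-(1-\nu)^{j}\ge j\nu/(1+j\nu)$ for $\nu\in[0,1]$, an end column $K$ succeeds with probability at least
\[
s_K=\frac{|\cell(K)|}{N_K+u/M^2}.
\]
By the AM--GM inequality, $2\mu(K)\le aus_K+(N_K+u/M^2)/a$. Summing over all $K$ and dividing by $u$ gives $2H_u\le a\sum_Ks_K+A$. There are at most $L$ intervals $K$, so $a\sum_K(1-s_K)\le2(A-H_u)$. Each length-$w$ interval in $I$ is a block with probability $1/w$, and each $K$ is an end column of at most $4r$ such intervals. Hence
\begin{equation}\label{eq:bad}
aw\cdot\E[\text{number of bad blocks}]\le8r(A-H_u).
\end{equation}

\paragraph{The potential.}
The inequality $z\le2+(z-1)^2$ gives $\mu(J)\le2aw+(\mu(J)-aw)^2/(aw)$. Summed over all blocks, the last term is at most
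\[
|P(B)|/a-2\sum_J\mu(J)+aL\le2A-2\sum_J\mu(J).
\]
As $\E\sum_J\mu(J)=H_w$, it follows from \eqref{eq:child} and \eqref{eq:bad} that
\[
\E\sum_Je_J\Psi_J\le3\bigl(16r(A-H_u)+2(A-H_w)\bigr)\le48r(2A-H_w-H_u).
\]
Also by \eqref{eq:child}, $\E\sum_J\Psi_J\le2H_w+H_u+2L/M$. Therefore $\E\sum_J\lambda^{e_J}\Psi_J\le2A+H_w+2L/M$. To finish, note that $A\le\sqrt{L|P(B)|}+L/M$.
\end{proof}

\section{Budgeted Recurrences via Iterated Improvement}\label{sec:eval}

\begin{definition}[Budgeted recurrence]
A \emph{budgeted recurrence} is a finite rooted acyclic graph of \emph{states}. A terminal state has a given value $W(s)\in[0,1]$. A non-terminal state $s$ has an integer \emph{budget} $b(s)\ge1$, and \emph{slots} with weights $\omega_i\ge0$ summing to $1$. Slot $i$ has a \emph{default child} $c_i$, which is terminal or has budget $b(s)$. It may have other children, each terminal or of budget $b(s)-1$. The state has a nonempty set of \emph{actions}. An action $a$ picks a child $a_i$ in every slot, and
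\[
W(s)=\max_a\sum_i\omega_iW(a_i).
\]
\emph{Opening} a state reveals its value if it is terminal, and its slots, children and actions otherwise.
\end{definition}

\begin{proposition}\label{prop:eval}
Suppose that the depth is at most $d$, every state has at most $F$ children, and the root has budget $b_0$. Let $R=\lceil120(b_0+\ln(1/\delta))\rceil$. The value of the root can be estimated within $\pm\delta$, with probability $0.95$, by opening $(dFR)^{O(R)}$ states. Which states are opened does not depend on the terminal values.
\end{proposition}

\subsection{One round of improvement}
A function $U$ on states is a \emph{supersolution} if $U=W$ on terminal states and all the slacks
\[
\sigma(s,a)=U(s)-\sum_i\omega_iU(a_i)
\]
are nonnegative. By induction, $U\ge W$. We say that $U$ has \emph{error} $\alpha>0$ if $U(s)-W(s)\le\alpha2^{b(s)}$ at all non-terminal states.

Given such a $U$, define for non-terminal $s$
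\[
\beta=\beta(s)=\frac{\alpha2^{b(s)}}{30},\qquad
\kappa(a)=\sum_{i:\,a_i\ne c_i}\omega_i,\qquad
\rho(s)=\min_a\bigl(\sigma(s,a)-\beta\kappa(a)\bigr),
\]
\[
\theta(s)=\min\{1,\rho(s)^+/(2\beta)\},\qquad \eta(s)=(-\rho(s))^+/\beta .
\]
Both $\theta(s)$ and $\eta(s)$ lie in $[0,1]$, and at most one is nonzero. Let $g=0$ on terminal states, and elsewhere let
\begin{equation}\label{eq:g}
g(s)=\theta(s)+\bigl(1-\theta(s)-\eta(s)\bigr)\bar g,\qquad\text{where }\bar g=\sum_i\omega_ig(c_i).
\end{equation}
Then $0\le g\le1$. The idea is that $U$ can be lowered where $g$ is large, and is already accurate where $g$ is small. Since \eqref{eq:g} is linear in $g$, we can estimate $g$ by sampling.

\begin{lemma}\label{lem:round}
Let $\xi=1/(24d)$, and suppose that $|\hat g-g|\le\xi$ everywhere. Let $\hgt(s)$ be the length of the longest path from $s$. Put $U'=W$ on terminal states, and elsewhere
\[
U'(s)=U(s)-2\beta\bigl(\hat g(s)-\tfrac12\bigr)^++4\xi\beta\,\hgt(s).
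\]
Then $U'$ is a supersolution with error $\frac{119}{120}\alpha$.
\end{lemma}
\begin{proof}
Let $h(s)=2\beta(g(s)-\frac12)^+\in[0,\beta]$, with $h=0$ on terminal states. Fix a non-terminal $s$ and put $\bar h=\sum_i\omega_ih(c_i)\ge2\beta(\bar g-\frac12)$.

\paragraph{$U'$ is a supersolution.}
We first check that $h(s)\le(\rho+\bar h)^+$. We may assume that $g(s)>\frac12$, and it suffices to show $2\beta(g(s)-\bar g)\le\rho$. If $\rho\ge0$, the left side is at most $2\beta\theta\le\rho$. If $\rho<0$, then $\bar g\ge g(s)>\frac12$, and the left side is $-2\beta\eta\bar g\le-\beta\eta=\rho$.

For any action $a$, the quantity $\sigma(s,a)+\sum_{i:\,a_i=c_i}\omega_ih(c_i)$ is nonnegative. It is also at least $\sigma(s,a)-\beta\kappa(a)+\bar h\ge\rho+\bar h$. So it is at least $h(s)$.

Put $\zeta=\xi\beta(4\hgt(s)-2)$. Then $U'(s)\ge U(s)-h(s)+\zeta$. A default child $c$ has $U'(c)\le U(c)-h(c)+\zeta$, and any other child has $U'(c)\le U(c)+\zeta$. Together these give $U'(s)\ge\sum_i\omega_iU'(a_i)$.

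\paragraph{The error decreases.}
Let $G=U-W$, so that $G(s)\le30\beta$. We prove by induction on the height that
\begin{equation}\label{eq:gap}
G(s)\le24\beta+8\beta g(s).
\end{equation}
This is clear if $g(s)\ge\frac34$, so assume $g(s)<\frac34$. Let the action $a$ attain $\rho$, and write $\kappa=\kappa(a)$. Default children satisfy \eqref{eq:gap}, and the other children have $G\le15\beta$. Thus
\[
G(s)\le\sigma(s,a)+\sum_i\omega_iG(a_i)
\le(\rho+\beta\kappa)+15\beta\kappa+24\beta(1-\kappa)+8\beta\bar g .
\]
It remains to show that $\rho-8\beta\kappa\le8\beta(g(s)-\bar g)$. If $\rho\ge0$, then $\theta$ and $\bar g$ are at most $g(s)<\frac34$. Hence $\theta=\rho/(2\beta)$ and $g(s)-\bar g=\theta(1-\bar g)\ge\rho/(8\beta)$. If $\rho<0$, then $\sigma(s,a)\ge0$ gives $\eta\le\kappa$, and $g(s)-\bar g=-\eta\bar g\ge-\kappa$. This proves \eqref{eq:gap}.

If $g(s)\ge\frac34$, then $G(s)-h(s)\le30\beta-\beta/2$. Otherwise \eqref{eq:gap} gives $G(s)-h(s)\le25\beta+6\beta g(s)\le29.5\beta$. In both cases $U'(s)-W(s)\le29.5\beta+(4d+2)\xi\beta\le29.75\beta$, as required.
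\end{proof}

\subsection{Proof of Proposition~\ref{prop:eval}}
Let $U_0$ equal $W$ on terminal states and $1$ elsewhere. This is a supersolution with error $1$. We obtain $U_{j+1}$ from $U_j$ by the formula of Lemma~\ref{lem:round}, with $\alpha=(119/120)^j$ and with $\hat g$ defined as follows.

A \emph{default path} $s=s_0,s_1,\dots$ repeatedly picks slot $i$ with probability $\omega_i$ and moves to $c_i$, until it reaches a terminal state. It is determined by $s$ and a \emph{seed} of $d$ uniform numbers in $[0,1]$. By \eqref{eq:g}, the sum
\[
\sum_l\theta(s_l)\prod_{i<l}\bigl(1-\theta(s_i)-\eta(s_i)\bigr)
\]
over its non-terminal states lies in $[0,1]$ and has mean $g(s)$. In each round draw $N=\lceil\xi^{-2}\ln(40R(F+1)^d)\rceil$ fresh seeds, shared by all states, and let $\hat g(s)$ be the average of the $N$ resulting sums.

There are at most $(F+1)^d$ states. By Hoeffding's inequality and a union bound, with probability $0.95$ we have $|\hat g-g|\le\xi$ at all states in all $R$ rounds. At the root we then get $0\le U_R-W\le2^{b_0}(119/120)^R\le\delta$.

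We evaluate $U_R$ at the root recursively. Computing $U_{j+1}(s)$ needs $U_j$ only at the states on $N$ default paths from $s$ and at their children. These are at most $Nd(F+1)$ states, and they are determined without using terminal values. The recursion has depth $R$, which gives the bound. \qed

\section{The Non-Adaptive Algorithm}\label{sec:nonadaptive}

\subsection{The recurrence}
Attach to every interval, independently, the random choices of a cut. All boxes on that interval use these choices.

The states are a terminal \emph{null state} of value $0$, and triples $[B,b,t]$, where $B$ is a box, $b$ is the budget and $t$ is the number of remaining levels. The root has the root box, $b=b_0$ and $t=\tau$.
\begin{itemize}
\item If $B$ is short, the state is terminal. Its value is the largest size of a solution of $B$ inside $Y$, divided by $|B|$.
\item Otherwise, if $b=0$ or $t=0$, the state is terminal with value $0$.
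\item Otherwise we cut $B$. Each block gives a slot of weight $w(B)/|B|$. Its default child is $[B',b,t-1]$ for the default box $B'$, or null if there is no default box. Its other children are null and the states $[B',b-1,t-1]$ for the alternative boxes $B'$. One more slot, whose only child is null, carries the remaining weight. The actions are the admissible selections.
\end{itemize}
This is a budgeted recurrence with $d\le\tau$ and $F\le M^{2r+2}$. Let $W^*$ be the value of the root.

\begin{lemma}\label{lem:value}
We always have $nW^*\le\opt$. Moreover, $\E[nW^*]\ge\opt-O(\delta n)$.
\end{lemma}
\begin{proof}
Admissible selections are decompositions. By induction, $|B|$ times the value of $[B,b,t]$ is the size of a solution of $B$ inside $Y$. This gives the first claim.

For the second, fix a chain $S^*\subseteq Y$ of size $\opt$. The \emph{guided run} starts at the root with the solution $S^*$. At a non-terminal state with box $B$ and solution $S_B$, it takes the selection from Lemma~\ref{lem:cut} and continues with the pairs $(B_J,S_J)$. It cuts no interval twice, so each cut uses fresh randomness. Now $nW^*$ is at least the sum of $|S_B|$ over the short boxes reached. We bound the expected number of elements of $S^*$ that are lost on the way.

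The boxes of one level have disjoint intervals. So the cuts lose at most $12r\tau n/M=O(\delta n)$ elements.

Next, consider the sum of $\lambda^{b_0-b}\Psi(B,S_B)$ over the current boxes that are not short, where boxes with $b=0$ are kept in the sum. It starts at no more than $3n$. By Lemma~\ref{lem:cut}, each level raises its expectation by at most $4\lambda^{b_0}n/M$. By \eqref{eq:psi}, the expected number of elements lost in boxes with $b=0$ is at most
\begin{equation}\label{eq:budget}
3\lambda^{-b_0}n+O(\tau n/M)=O(\delta n).
\end{equation}
Finally, each cut at least halves the width. As $\tau=\lceil\log_2n\rceil$, every box with $t=0$ is short.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}(i)}
By Lemma~\ref{lem:value} and Markov's inequality, $\opt-nW^*=O(\delta n)$ with probability $0.9$. Estimate $W^*$ using Proposition~\ref{prop:eval}. Here $R=O(\log(1/\delta))$, and $d$, $F$ and $N$ are polynomial in $\delta^{-1}\log n$.

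It remains to fix the queries in advance. The blocks and slot weights of a state depend only on its interval $I$ and on the random choices. So, for a given seed, the intervals along a default path form a prefix of a sequence that does not depend on the input. Evaluating $U_{j+1}$ at states on $I$ therefore involves $U_j$ on at most $Nd(M+1)$ intervals, determined by $I$, $j$ and the random choices. Over $R$ rounds this gives an input-independent list of $(\delta^{-1}\log n)^{O(\log(1/\delta))}$ intervals. For each listed interval we probe the $O(M^3)$ positions sampled by its cut. If the interval has length less than $M^2$, we instead probe all its positions and query their marks. This suffices to open every state that is needed. \qed

\section{Logarithmically Many Probes via Random Pivots}\label{sec:adaptive}
In this section $r=1$ and $\tau=\lceil\delta^{-6}\rceil$. Two distinct elements \emph{conflict} if they do not form a chain. If $p<q<z$ and $q$ conflicts with neither $p$ nor $z$, then $p$ and $z$ do not conflict.

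\subsection{The descent}
Let $m=\lceil\delta^{-3}\rceil$ and $D=\lceil\tau\delta^{-3}\log_2n\rceil$. The \emph{descent} from a box $B=(I,X,X')$ is the following recursive procedure, started with a counter equal to $0$.
\begin{enumerate}[(1)]
\item If $B$ is short, output $B$ and stop. Otherwise, if the counter equals $D$, stop with no output.
\item Increase the counter and pick $p\in I$ uniformly. Call $p$ \emph{eligible} if $p\in P(B)$ and $I$ has at least $\delta|B|/4$ positions on each side of $p$. If $p$ is not eligible, return to step (1).
\item Sample $m$ independent uniform positions of $I$. If one of them is a point of $B$ that conflicts with $p$, then $B$ \emph{halts}: output $B$ and stop.
\item Otherwise \emph{split} $B$ into $(I\cap[1,p],X,\{p\})$ and $(I\cap[p+1,n],\{p\},X')$. Recurse on both boxes, each with a copy of the counter.
\end{enumerate}
A split is a decomposition, and hence so is the output. Finding the output box whose interval contains a given position takes at most $D(m+1)$ probes.

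We insert a descent before every cut. That is, the root and each child $[B,b,t]$ of a cut are replaced by a \emph{descent state} $\langle B,b,t\rangle$, with the same rules for being terminal. A non-terminal descent state runs its own independent descent. For each output box $B'$ it has a slot of weight $|B'|/|B|$ whose only child is $[B',b,t]$. A null slot carries the remaining weight.

\begin{lemma}\label{lem:value2}
Lemma~\ref{lem:value} also holds for the recurrence with descents.
\end{lemma}

We first derive the theorem, and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm:chain}(ii)}
A descent state may have very many slots, so we thin them out by sparse sampling \cite{KMN02}. For each descent state, draw $M$ independent uniform positions in its interval. Give it $M$ slots of weight $1/M$, leading to the children that contain these positions, or to null for uncovered positions. The sampled recurrence has $d\le2\tau$ and $F\le M^4$.

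Condition on the original recurrence. By Hoeffding's inequality, the average original value of the $M$ sampled children differs from the original value of the state by more than $\delta/\tau$ with probability at most $2e^{-2M\delta^2/\tau^2}\le2e^{-2\sqrt M}$. A state's sample is independent of whether that state is reachable in the sampled recurrence. At most $(F+1)^{2\tau}=e^{O(M^{1/4}\log M)}$ states are reachable. So with probability $0.95$, no reachable state has such a deviation. By induction on $t$, sampling then changes the value of the root by at most $\delta$.

Apply Proposition~\ref{prop:eval} to the sampled recurrence, generating random choices only when they are needed. By Lemma~\ref{lem:value2} and Markov's inequality, the result is within $O(\delta)$ of $\opt/n$ with probability at least $0.8$. We open $Q(\delta)$ states, each with $\poly(1/\delta)\log n$ probes. Marks are needed only for short boxes, fewer than $M^2$ per box, and the opened states do not depend on them. \qed

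\subsection{Proof of Lemma~\ref{lem:value2}}
The bound $nW^*\le\opt$ follows as before. We extend the guided run to descents. When $B$ is split at $p$, the left box receives the elements of $S_B$ that are smaller than $p$ and do not conflict with $p$. By transitivity they form a prefix of $S_B$. The right box receives the analogous suffix. Thus every $S_B$ is a run of $S^*$ and a solution of $B$.

The guided run now also abandons a box as soon as $|S_B|<\delta|B|$. Abandoned boxes have disjoint intervals, so this loses at most $\delta n$ elements. A box that is neither abandoned nor short has at least $\delta|B|/3$ eligible points. Hence any given point reaches step (3) in $B$ with probability at most $3/(\delta|B|)$.

The loss in cuts is bounded as in Lemma~\ref{lem:value}. So is the loss in boxes with $b=0$, since Lemma~\ref{lem:mono} shows that \eqref{eq:budget} remains valid with descents. Three sources of loss remain.

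\paragraph{Running out of levels.}
The boxes of the guided run form a tree. The children of a box form a decomposition of it, and each child has at most $1-\delta/4$ times its width. Let $\conf(B)$ be the number of conflicting pairs in $P(B)$. We claim that
\begin{equation}\label{eq:conf}
\sum_B\frac{\conf(B)}{|B|}\le\frac{4n}\delta .
\end{equation}
The boxes in which both members of a conflicting pair are points form a path from the root. If $B$ is the last box on it, the pair contributes at most $4/(\delta|B|)$ in total. Points of different children of $B$ do not conflict, so one member of the pair is a point of no child of $B$. Charge the pair to that member. An element is charged at only one box $B$, and by fewer than $|B|$ pairs. This proves \eqref{eq:conf}.

Given the past, a union bound over $p$ and the $m$ samples shows that $B$ halts with probability at most $6m\conf(B)/(\delta|B|^2)$. Therefore
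\begin{equation}\label{eq:halt}
\E\sum_{B\text{ halts}}|B|\le\frac{24mn}{\delta^2}.
\end{equation}
Only boxes that halt are cut. So each position of a box with $t=0$ lies in $\tau$ boxes that halt. The expected total width of the boxes with $t=0$ is thus at most $24mn/(\delta^2\tau)=O(\delta n)$.

\paragraph{Splits.}
Let $\ell_B(p)$ and $\ell(p)$ be the numbers of elements of $S_B$ and of $S^*$ that conflict with $p$. A split at $p$ loses $\ell_B(p)$ elements, and possibly $p$ itself. Splits create boxes of width at least $\delta M^2/4$, so there are at most $4\tau n/(\delta M^2)=O(\delta n)$ splits, and we may ignore the loss of $p$. The point $p$ passes step (3) with probability at most $e^{-m\ell_B(p)/|B|}$. We distinguish three kinds of split.

\emph{Both sides receive an element of $S_B$.} By transitivity, all elements of $S^*$ that conflict with $p$ lie between these two elements. Hence $\ell_B(p)=\ell(p)$. Writing $y_{B,p}=m\ell(p)/|B|$, the expected loss is at most
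\[
\frac3{\delta m}\,\E\sum_p\ \sum_{B:\,p\in P(B)}y_{B,p}\,e^{-y_{B,p}} .
\]
For fixed $p$, the numbers $y_{B,p}$ grow by a factor of at least $1/(1-\delta/4)$ from one box to the next. Since $ye^{-y}\le\min(y,1/y)$, the inner sum is at most $8/\delta$. The total is at most $24n/(\delta^2m)=O(\delta n)$.

\emph{One side receives nothing, and $\ell_B(p)\le\delta^2|B|$.} That side is abandoned and has width at least $\delta|B|/4$. So the boxes split in this way have total width at most $4n/\delta$, and the loss is at most $4\delta n$.

\emph{One side receives nothing, and $\ell_B(p)>\delta^2|B|$.} Such a point passes step (3) with probability at most $\phi=e^{-1/\delta}$, and otherwise $B$ halts. The expected total width of the boxes split in this way is at most $\phi/(1-\phi)$ times the bound in \eqref{eq:halt}. This is $O(\delta n)$.

\paragraph{Reaching the counter limit.}
Fix a position and a level. During the descent at that level, the position lies in $O(\delta^{-1}\log n)$ boxes. Each of them that is neither abandoned nor short increases the counter by at most $3/\delta$ in expectation. By Markov's inequality, the position is lost to the limit $D$ with probability $O(\delta^{-2}\log n/D)=O(\delta/\tau)$. Summing over positions and levels gives $O(\delta n)$. \qed

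\section{Tolerant Testers and the Threshold}

\subsection{Upper bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $n'=n-k+2$. For $i\in[n']$, \emph{window $i$} consists of the positions $i,\dots,i+k-2$. Call $S\subseteq[n']$ a chain if some $y\in\cP$ agrees with $x$ on every window in $S$. Subsets of chains are chains.

Suppose that $y,y'\in\cP$ agree on window $j$. Follow $y$ up to position $j+k-2$, and $y'$ from position $j$ on. Any $k$ consecutive positions lie within one of these two parts, so the result is in $\cP$. Hence, if a chain ends at $j$ and another begins at $j$, their union is a chain. We therefore have a chain system of order $1$, in which a probe costs $k-1$ queries. Mark all elements.

A changed entry spoils at most $k-1$ windows, and every preserved window preserves its first entry. Thus
\[
n\cdot\dist(x,\cP)-k\ \le\ n'-\opt\ \le\ (k-1)\,n\cdot\dist(x,\cP).
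\]
The values of $n'-\opt$ on close and on far inputs differ by at least $\delta n-k$. If $n>3k/\delta$, it suffices to estimate $\opt$ within $\delta n/3$, which Theorem~\ref{thm:chain} does. Otherwise read the whole input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Call $S$ a chain if the slopes between consecutive points $(i,x_i)$, $i\in S$, are non-decreasing. By linear interpolation and extrapolation, this holds exactly when $x$ agrees on $S$ with a convex sequence. So the chains form a system of order $2$. With all elements marked, the distance is $1-\opt/n$. Apply Theorem~\ref{thm:chain}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Take as elements the at most $w^2n$ edges of the program, sorted by layer. Call a set of edges a chain if it lies on a path from $V_0$ to $V_n$. Paths can be spliced at a common edge, so this system has order $1$. Mark an edge into $V_i$ if its label contains $x_i$. Then the distance is $1-\opt/n$. Apply Theorem~\ref{thm:chain}(ii) with error $\delta/w^2$. Probes are free because the program is known. Each mark query reads one entry of $x$, at a location that does not depend on $x$.
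\end{proof}

\subsection{Lower bounds}
We store a certificate in a small part of the input and then erase it, as in the separation of tolerant from standard testing by Fischer and Fortnow \cite{FF06}.

Fix $\gamma\in(0,1/2)$. Let $\Gamma\subseteq\mathbb F^m$ be a Reed--Solomon code of dimension $\lceil\gamma m\rceil$ over a field with $m\le|\mathbb F|\le2m$. Any $\lceil\gamma m\rceil$ coordinates of a random codeword are independent and uniform. So an algorithm that reads at most $\gamma m$ coordinates, even adaptively, behaves identically on a random codeword and on a uniformly random word. A uniformly random word agrees with some codeword in $2\gamma m$ or more coordinates with probability at most $2^m|\mathbb F|^{1-\gamma m}=o(1)$.

In both constructions every symbol carries a position as a tag, and adjacent symbols must carry correspondingly adjacent tags. This forces all tags to be correct, so the local constraints may depend on the position. All our inputs have correct tags.

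\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Here $k\ge3$. Choose $\alpha$ with $\eps_2<\alpha<\min\{1,(k-1)\eps_1\}$. Put $\gamma=(\alpha-\eps_2)/3$, $t=\lfloor\alpha n/(k-1)\rfloor$ and $m=(k-2)t$. The sequence begins with $t$ groups, each made of one \emph{certificate} position followed by $k-2$ \emph{data} positions. All later positions must be blank. Each certificate position must hold a codeword of $\Gamma$, and consecutive certificates must be equal. The $j$-th data position must hold the $j$-th coordinate of the certificate of its group. This property is $k$-local.

For $z\in\mathbb F^m$, let $x^z$ hold $z$ in the data positions and be blank elsewhere. If $z\in\Gamma$, it suffices to change $t\le\eps_1n$ entries. If $z$ is uniform, then with probability $1-o(1)$ one must change at least $t+m-2\gamma m\ge\eps_2n$ entries. So a tolerant tester needs more than $\gamma m=\Omega(n)$ queries.
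\end{proof}

A property of arrays on $[n]^d$ is $k$-local if it is defined by forbidden contiguous $k\times\dots\times k$ subarrays \cite{Ben19}.

\begin{proposition}\label{prop:dim}
Fix $d\ge2$ and $0<\eps_1<\eps_2<1$. For all large $n$, some $2$-local property of arrays on $[n]^d$ requires $\Omega(n^d)$ queries for $(\eps_1,\eps_2)$-tolerant testing.
\end{proposition}
\begin{proof}
Let $L=\lceil d/\eps_1\rceil$ and $\gamma=(1-\eps_2)/3$. The certificate positions are those with a coordinate divisible by $L$. They form a connected set of density at most $\eps_1$. The other positions fall into $m=(1+o(1))(n/L)^d$ connected regions, each of size at most $L^d$.

Require certificates to be codewords of $\Gamma$, adjacent certificates to be equal, and adjacent entries of a region to be equal. Require also that an entry of region $j$ next to a certificate equals the $j$-th coordinate of that certificate. Let $x^z$ have blank certificates and the value $z_j$ throughout region $j$. If $z\in\Gamma$, its distance is at most $\eps_1$. If $z$ is uniform, its distance is at least $1-2\gamma-o(1)\ge\eps_2$ with probability $1-o(1)$. So more than $\gamma m$ queries are needed.
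\end{proof}

\end{document}
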